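# On Covers of Nonabelian Groups by Cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lettl and Sun proved that an $m$-cover $\{a_sG_s\}_{s=1}^k$ of an abelian group $G$ with $a_tG_t$ irredundant satisfies $k\ge m+f([G:G_t])$, where $f$ is the Mycielski function. We extend this, with the stronger bound $m+d(G,G_t)$ of Korec and Sun, to cosets of subnormal subgroups in any group whose finite quotients have Sylow $p$-subgroups of class less than $p$ for all odd $p$. The restriction on the class is sharp: for every odd prime $p$, the inequality fails by an arbitrarily large amount in finite $p$-groups of class $p$. In particular, the Lettl–Sun theorem does not hold for all groups. We also disprove a conjecture of Sun on the least common multiple of the indices in a minimal cover of an abelian group.

## 1. Introduction

Call a left coset in a group $G$ *proper* if it misses the identity $e$. A chain of subgroups $H=H_0\subset\cdots\subset H_n=G$ of finite index splits $G\setminus H$ into
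$$\sum_{i=1}^n([H_i:H_{i-1}]-1)\tag{1.1}$$
proper cosets, namely the nontrivial cosets of $H_{i-1}$ in $H_i$. This paper asks when overlapping cosets can do the same job more cheaply.

**Definition 1.1.** For a system $\mathcal A=\{a_sG_s\}_{s=1}^k$ of left cosets in $G$, let $w_{\mathcal A}(x)$ count the $s$ with $x\in a_sG_s$. The system is an *$m$-cover* if $w_{\mathcal A}\ge m$ everywhere. A member of an $m$-cover is *irredundant* if the other members do not form an $m$-cover, and the $m$-cover is *minimal* if all its members are irredundant. For $a\in G$ put
$$H_a=\bigcap_{s:\ a\in a_sG_s}G_s .$$
The *Mycielski function* is $f(n)=\sum_p\operatorname{ord}_p(n)(p-1)$, the sum being over primes.

**Theorem 1.1** (Lettl and Sun [LS]). *Let $\mathcal A=\{a_sG_s\}_{s=1}^k$ be an $m$-cover of an abelian group $G$. Let $H=H_a$ with $w_{\mathcal A}(a)=m$, or let $H=G_t$ with $a_tG_t$ irredundant. Then $[G:H]\le2^{k-m}$, and moreover*
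$$k\ge m+f([G:H]).\tag{1.2}$$

For covers of $G\setminus\{e\}$ by proper cosets see also Szegedy [Sz]. The index of the full intersection $\bigcap_sG_s$ in the abelian case is studied in [Sz] and [NPT].

Sambale [Sa] recently showed that, in any group, a nonempty complement of $n$ cosets has at most $2^n$ translates which together cover the group. Consequently the weaker inequality $[G:H]\le2^{k-m}$ holds for all groups. The stronger inequality (1.2) has long been known in some nonabelian groups for *exact* $m$-covers, that is, when $w_{\mathcal A}$ is identically $m$.

**Definition 1.2.** For a subnormal subgroup $H$ of finite index in $G$, let $d(G,H)$ be the value of (1.1) on a composition series from $H$ to $G$.

We have $d(G,H)\ge f([G:H])$, with strict inequality as soon as the series has a nonabelian factor. Extending a result of Korec [K], Sun [S01] proved that $k\ge m+d(G,\bigcap_sG_s)$ for exact $m$-covers by cosets of subnormal subgroups. He also proved that $k\ge m+f([G:G_t])$ for exact $m$-covers of solvable groups. These results suggest the following question. To our recollection, Sun has conjectured an affirmative answer in lectures.

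**Problem.** *Does* (1.2) *hold for $m$-covers of arbitrary groups?*

**Definition 1.3.** A group $G$ has *property $L_p$* if $p=2$, or if the Sylow $p$-subgroups of every finite quotient of $G$ have nilpotency class less than $p$.

Our first result extends Theorem 1.1.

**Theorem 1.2.** *Let $\mathcal A=\{a_sG_s\}_{s=1}^k$ be an $m$-cover of a group $G$. Let $H=H_a$ with $w_{\mathcal A}(a)=m$, or let $H=G_t$ with $a_tG_t$ irredundant.*

(i) *If $G_1,\dots,G_k$ are subnormal and $G$ has property $L_p$ for each prime $p$ dividing $[G:H]$, then*
$$k\ge m+d(G,H)\ge m+f([G:H]).\tag{1.3}$$
*The bound $m+d(G,H)$ is attained for every $m$ and every subnormal subgroup $H$ of finite index.*

(ii) *For arbitrary subgroups $G_1,\dots,G_k$, we have $k\ge m+(p-1)\operatorname{ord}_p[G:H]$ whenever $G$ has property $L_p$.*

*Remark* 1.1. The group in Theorem 1.2 need not be solvable, and its Sylow 2-subgroups are unrestricted. The proof treats each type of composition factor separately. Thus, if $L_p$ fails for some primes, the first inequality in (1.3) remains true once the factors of those prime orders are left out of $d(G,H)$.

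**Corollary 1.1.** *Inequality* (1.2) *holds for any $m$-cover of a nilpotent group of class $c$, provided that no odd prime $p\le c$ divides $[G:H]$.*

*Proof.* All subgroups are subnormal, and $L_p$ holds for $p=2$ and for $p>c$. $\square$

Our second result answers the Problem in the negative. It also shows that "less than $p$" in Definition 1.3 cannot be relaxed to "at most $p$" for any odd prime.

**Theorem 1.3.** *Let $p$ be an odd prime and let $m,r$ be positive integers. There is a finite $p$-group $G$ of class $p$ such that $G\setminus\{e\}$ is a union of at most $f(|G|)-r(p-2)$ proper cosets. Hence $G$ has an $m$-cover by $k$ cosets in which $\{e\}$ is irredundant and*
$$k\le m+f(|G|)-r(p-2).$$

*Remark* 1.2. It follows that exactness cannot be dropped from Sun's theorem on solvable groups. We do not know whether (1.2) holds for arbitrary subgroups of every group having all the properties $L_p$. Theorem 1.2(ii) confirms this when $[G:H]$ is a prime power.

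Sun also proposed a strengthening of Theorem 1.1 within abelian groups. For $G=\mathbb Z$ and $m=1$ it is a theorem of Simpson [Si].

**Sun's Conjecture** [S04, Section 2]. *A minimal $m$-cover $\{a_sG_s\}_{s=1}^k$ of an abelian group $G$ satisfies $k\ge m+f(N)$, where $N$ is the least common multiple of the indices $[G:G_s]$.*

This conjecture is false.

*Example* 1.1. Let $n\ge3$ and let $p,q>n$ be distinct primes. Write the elements of $G=\mathbb F_p^{n+1}\times\mathbb F_q^{n+1}$ as $(x,y)=(x_0,\dots,x_n;y_0,\dots,y_n)$. Take the cosets defined by

- $x_j=c$, for $1\le j\le n$ and $c\in\mathbb F_p\setminus\{0,1\}$;
- $x_0=c(x_1+\cdots+x_n)$, for $c\in\mathbb F_p\setminus\{0\}$;
- $x=(0,1,\dots,1)$.

Add their analogues for $y$, and the $n+1$ cosets $x_j=y_j=0$ with $0\le j\le n$.

If $x$ satisfies none of the listed equations, then $\{j:x_j=0\}$ contains either $\{1,\dots,n\}$ or a set $\{0,j\}$ with $j\ge1$. The same applies to $y$. Any two of these sets meet, so we have a cover. It has
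$$n(p+q-4)+(p+q-2)+2+(n+1)=f(|G|)+3-n$$
members.

The point $(0,1,\dots,1;1,0,\dots,0)$ lies only in the coset $x=(0,1,\dots,1)$, whose index is $p^{n+1}$. By symmetry a coset of index $q^{n+1}$ is irredundant too. Any minimal subcover therefore has $N=|G|$ and $k\le f(N)+3-n<1+f(N)$.

Theorem 1.2 is proved in the next section. In Section 3 we construct a $p$-group with an unusual tiling by cosets of size $p$, and in Section 4 we turn this tiling into the cover required by Theorem 1.3.

## 2. Working with subnormal subgroups

In a finite group $G$, call $gB$ a *simple coset of type $S$* if there is a subnormal subgroup $K$ of $G$ with $B\trianglelefteq K$ and $g\in K\setminus B$, such that $K/B\cong S$ is simple. We regard $K$ as part of the data.

Every proper coset $gB_0$ of a subnormal subgroup lies in a simple coset. Indeed, take a composition series $B_0\subset B_1\subset\cdots\subset G$, choose $i$ with $g\in B_i\setminus B_{i-1}$, and use $gB_{i-1}$.

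We need the following consequence of the Lazard correspondence ([L]; see [Kh, Chapter 10]). Each finite $p$-group $P$ of class less than $p$ carries an abelian group law $+$ with zero $e$. Every homomorphism between such groups is additive, and $+$ is the original law when $P$ is abelian.

**Lemma 2.1.** *Let $P$ be a finite $p$-group with property $L_p$, and let $H\le P$. If $n$ proper cosets cover $P\setminus H$, then $n\ge f([P:H])$.*

*Proof.* By (1.1), $H\setminus\{e\}$ is a union of $f(|H|)$ proper cosets, so we may assume $H=\{e\}$. We may also enlarge the cosets to simple ones. They then have the form $\lambda_j^{-1}(1)$, where $K_j\le P$ and $\lambda_j:K_j\to\mathbb F_p$ is a surjective homomorphism.

Let $p$ be odd. The inclusions $K_j\to P$ and the maps $\lambda_j$ are additive, so the sets $\lambda_j^{-1}(1)$ are proper cosets in $(P,+)$. Adjoin $\{e\}$ and apply Theorem 1.1.

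The case $p=2$ follows from [Sa], or directly as follows. Using a left transversal of $K_j$, extend $\lambda_j$ to $u_j:P\to\mathbb F_2$ with $u_j(xy)=u_j(x)+\lambda_j(y)$ for $y\in K_j$. If $x\ne x'$, then $x^{-1}x'\in\lambda_j^{-1}(1)$ for some $j$, and so $u_j(x)\ne u_j(x')$. Thus $(u_1,\dots,u_n)$ is injective and $|P|\le2^n$. $\square$

For the nonabelian factors we use Wielandt's one-headed subgroups [W]. Let $\mathcal X$ be the set of subnormal subgroups $X$ of $G$ which have a unique maximal normal subgroup $M(X)$, and for which $X/M(X)$ is nonabelian. Every proper subnormal subgroup of such an $X$ lies in $M(X)$. The next lemma is classical, and we include its short proof.

**Lemma 2.2.** *Let $K$ be subnormal in a finite group $G$, and let $K/B$ be simple. If $X\in\mathcal X$ satisfies*
$$X\le K\quad\text{and}\quad X\not\le B,\tag{2.1}$$
*then $XB=K$ and $X\cap B=M(X)$. If $K/B$ is nonabelian, exactly one $X\in\mathcal X$ satisfies* (2.1).

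*Proof.* A subnormal subgroup of $K$ not contained in $B$ maps onto the simple group $K/B$. This gives the first assertion.

Suppose that $K/B$ is nonabelian, and let $U,V$ be subnormal subgroups of $K$ mapping onto it. Choose chains $K=U_0\trianglerighteq U_1\trianglerighteq\cdots$ and $K=V_0\trianglerighteq V_1\trianglerighteq\cdots$ ending in $U$ and $V$. Since $K/B$ is perfect and
$$U_i\cap V_j\supseteq[\,U_{i-1}\cap V_j,\ U_i\cap V_{j-1}\,],$$
induction on $i+j$ shows that every $U_i\cap V_j$ maps onto $K/B$.

Hence there is a least subnormal subgroup $X$ of $K$ not contained in $B$. All its proper normal subgroups lie in $X\cap B$, so $X\in\mathcal X$. If $X'\in\mathcal X$ also satisfies (2.1), then $X\le X'$ and $X\not\le X'\cap B=M(X')$. Therefore $X=X'$. $\square$

Write $\ell_S(G)$ for the multiplicity of $S$ as a composition factor of $G$. Lemma 2.2, applied along a composition series, shows that for nonabelian $S$ exactly $\ell_S(G)$ members $X$ of $\mathcal X$ have $X/M(X)\cong S$.

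**Lemma 2.3.** *Let $G$ be finite, and suppose that a system of simple cosets covers $G\setminus\{e\}$. Let $S$ be a nonabelian simple group, or a group of prime order $p$ where $G$ has property $L_p$. Then at least $(|S|-1)\ell_S(G)$ of the cosets have type $S$.*

*Proof.* Attach each coset $gB\subset K$ of nonabelian type to the unique $X\in\mathcal X$ satisfying (2.1).

Let $X\in\mathcal X$ and $x\in X\setminus M(X)$, and let $gB\subset K$ be a member of the system containing $x$. The subnormal subgroup $X\cap K$ of $X$ contains $x$, so it equals $X$. As $x\notin B$, condition (2.1) holds. By Lemma 2.2, the coset $gB$ has type $X/M(X)$, is attached to $X$, and meets $X$ in $xM(X)$. Thus at least $|X/M(X)|-1$ cosets are attached to each $X$. This proves the lemma for nonabelian $S$.

Now let $|S|=p$. Let $n_p$ be the number of cosets of type $S$, and let $P$ be a Sylow $p$-subgroup of $G$. A simple coset whose type has prime order $q\ne p$ contains no $p$-element, and so misses $P$. We show how to replace the cosets of nonabelian type by a few cosets in $P$.

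For $X\in\mathcal X$, let $D$ be the kernel of the conjugation action of $N_G(X)$ on $X/M(X)$. Then $X\cap D=M(X)$, so $XD/D\cong X/M(X)$. Suppose that $gB\subset K$ is attached to $X$. By uniqueness $K$ normalizes $X$, whence $[B,X]\le B\cap X=M(X)$ and $B\le D$. Also $gB=xB$ for some $x\in X\setminus M(X)$. Therefore $gB\subseteq XD\setminus D$.

So all the cosets attached to $X$ meet $P$ inside $(P\cap XD)\setminus(P\cap D)$. By (1.1), this set is a union of at most $(p-1)\operatorname{ord}_p|X/M(X)|$ proper cosets in $P$. Lemma 2.1 now yields
$$n_p+(p-1)\sum_{X\in\mathcal X}\operatorname{ord}_p|X/M(X)|\ \ge\ (p-1)\operatorname{ord}_p|G|.$$
The sum over $\mathcal X$ equals $\operatorname{ord}_p|G|-\ell_S(G)$, and the result follows. $\square$

**Proof of Theorem 1.2.** If $H=G_t$, choose $a\in a_tG_t$ with $w_{\mathcal A}(a)=m$. In either case $H_a\le H$. A minimal $m$-cover contained in $\mathcal A$ retains the $m$ cosets through $a$, so we may assume that $\mathcal A$ is minimal.

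In a minimal $m$-cover of any group, $\bigcap_sG_s$ has finite index [S90, Corollary 1]. After factoring out its core, we may assume that $G$ is finite.

If $x\notin H$, then $ax$ misses one of the $m$ cosets through $a$, and hence lies in a coset missing $a$. Thus the $k-m$ proper cosets among the $a^{-1}a_sG_s$ cover $G\setminus H$.

For (ii), intersect these cosets with a Sylow $p$-subgroup $P$. Lemma 2.1 gives
$$k-m\ge f([P:P\cap H])\ge(p-1)\operatorname{ord}_p[G:H].$$

For (i), enlarge the $k-m$ cosets to simple ones. The subgroup $H$ is subnormal. A composition series of $H$ covers $H\setminus\{e\}$ by further simple cosets, of which $(|S|-1)\ell_S(H)$ have type $S$. Lemma 2.3 applies to each $S$ with $\ell_S(G)>\ell_S(H)$, so
$$k-m\ge\sum_S(|S|-1)\bigl(\ell_S(G)-\ell_S(H)\bigr)=d(G,H).$$
Equality holds for the $m$-cover consisting of $H$, the $d(G,H)$ cosets supplied by (1.1), and $m-1$ copies of $G$. $\square$

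## 3. Tiling a $p$-group by lines

From now on $p$ is an odd prime. A *line* in a finite $p$-group is a coset $gB$ with $|B|=p$ and $|\langle g,B\rangle|\le p^2$. It is *elementary* if $\langle g,B\rangle$ is elementary abelian. We identify a subset of a group with the sum of its elements in the group ring.

The next proof uses an array of group elements with commuting rows and columns, in the manner of the Mermin–Peres magic square [M]. Finite-dimensional analogues of that square for odd moduli were found by van Dobben de Bruyn, van Dobben de Bruyn and Zeman [DDZ]; see also Frembs [F]. Since we must control the nilpotency class, we construct the array directly. The ring we use is in the spirit of Koblitz's example of an ideal without divided powers [BO, §3].

**Lemma 3.1.** *There are a finite $p$-group $P$, of class at most $p$ and exponent dividing $p^2$, and an element $\omega\ne e$ of $P$, such that $e-\omega$ is an integral linear combination of elementary lines in $\mathbb Z[P]$.*

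*Proof.* Put
$$R_0=\mathbb F_p[\theta_1,\dots,\theta_{2p-1}]/(\theta_1^2,\dots,\theta_{2p-1}^2),$$
and let $E_j$ be the $j$th elementary symmetric function of the $\theta_i$. Let $R$ be the quotient of $R_0$ by $E_1$ and all monomials of degree $p+1$. Since $E_1^j=j!E_j$, we have $E_j=0$ in $R$ for $0<j<p$.

On the other hand, $E_p\ne0$ in $R$. To see this, consider the sum of the coefficients as a linear functional on the part of $R_0$ of degree $p$. The product of $E_1$ with a squarefree monomial of degree $p-1$ has $p$ terms, so the functional kills it. Its value on $E_p$ is $\binom{2p-1}{p}\equiv1\pmod p$.

Let $\mathfrak m$ be the ideal of $R$ generated by the $\theta_i$, and let $P=I+M_2(\mathfrak m)$, where $I$ is the $2\times2$ identity matrix. The subgroups $I+M_2(\mathfrak m^j)$ form a central series and $\mathfrak m^{p+1}=0$, so $P$ has class at most $p$. Also $(I+u)^{p^2}=I+u^{p^2}=I$ for $u\in M_2(\mathfrak m)$.

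For every $T\in M_2(\mathbb F_p)$ we have
$$\prod_{i=1}^{2p-1}(I+\theta_iT)=I+E_pT^p.$$
Take $X=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, $Y=\begin{pmatrix}0&0\\1&0\end{pmatrix}$ and $Z=X+Y$, so that $X^p=Y^p=0$ and $Z^p=Z$. Set
$$x_i=I+\theta_iX,\quad y_i=I+\theta_iY,\quad z_i=I+\theta_iZ,\quad\omega=I+E_pZ.$$
Then $\omega$ is central of order $p$, and
$$x_iy_i=y_ix_i=z_i,\qquad\prod_ix_i=\prod_iy_i=e,\qquad\prod_iz_i=\omega.\tag{3.1}$$
Each relation in (3.1) takes place inside an elementary abelian subgroup.

Let $\Lambda\subseteq\mathbb F_p[P]$ be the span of the elementary lines. Let $A\le P$ be elementary abelian, and let $\Delta$ be the augmentation ideal of $\mathbb F_p[A]$. We claim that $\Delta^{p-1}\subseteq\Lambda$.

In $\mathbb F_p[A]$ the line $g\langle h\rangle$ equals $g(h-e)^{p-1}$. So the lines in $A$ span the ideal $J$ generated by the elements $(h-e)^{p-1}$. Every element of $\Delta$ is congruent modulo $\Delta^2$ to some $h-e$. The polarization identity
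$$(p-1)!\,u_1\cdots u_{p-1}=\sum_{C\subseteq\{1,\dots,p-1\}}(-1)^{p-1-|C|}\Bigl(\sum_{i\in C}u_i\Bigr)^{p-1}$$
therefore gives $\Delta^{p-1}\subseteq J+\Delta^p$. As $\Delta$ is nilpotent, $\Delta^{p-1}\subseteq J$, which proves the claim.

Define the truncated logarithm
$$\eta(g)=\sum_{j=1}^{p-2}\frac{(e-g)^j}{j}\in\mathbb F_p[P].$$
Truncating the functional equation of the logarithm in degree $p-2$ introduces no denominator divisible by $p$. Hence $\eta(gh)\equiv\eta(g)+\eta(h)\pmod{\Delta^{p-1}}$ for $g,h\in A$. By (3.1),
$$\eta(\omega)\equiv\sum_i\eta(z_i)\equiv\sum_i\eta(x_i)+\sum_i\eta(y_i)\equiv0\pmod\Lambda.$$
Now $\eta(\omega)$ is $e-\omega$ times a unit of $\mathbb F_p[\langle\omega\rangle]$, and multiplication by $\omega$ permutes the elementary lines. Thus $e-\omega\in\Lambda$.

To lift this relation to $\mathbb Z[P]$, it suffices to express $p\cdot g$ through elementary lines whenever $g^p=e$. The central subgroup $I+E_pM_2(\mathbb F_p)$ contains a subgroup $B\cong\mathbb F_p^2$. In the affine plane $gB$, add the $p+1$ lines through $g$ and subtract the $p$ lines of one parallel class. The result is $p\cdot g$. $\square$

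Next we remove the signs by enlarging the group, a strategy familiar from design theory.

**Lemma 3.2.** *There are a finite $p$-group $Q$ of class at most $p$, an element $\omega\ne e$ of $Q$, and a finite family $\mathcal T$ of lines in $Q$ with the following property: no member of $\mathcal T$ contains $e$, and each element of $Q\setminus\{e,\omega\}$ lies in exactly one member.*

*Proof.* With $P$ and $\omega$ as in Lemma 3.1, write
$$e-\omega=\sum_{i\in I_+}L_i-\sum_{j\in I_-}L_j,\tag{3.2}$$
where $I_+$ and $I_-$ are disjoint finite index sets and all the lines are elementary. We first arrange that the lines with a plus sign are pairwise disjoint.

Let $V$ be an elementary abelian $p$-group, written multiplicatively, with basis $v_i$ $(i\in I_+\cup I_-)$. Put $P'=P\times V$ and $\sigma_i=v_i+v_i^2+\cdots+v_i^{p-1}$. Since $L_i=L_i(e+\sigma_i)-L_i\sigma_i$, we get
$$e-\omega=\sum_{x\in P}x\Biggl(\sum_{\substack{i\in I_+\\x\in L_i}}(e+\sigma_i)-\sum_{\substack{j\in I_-\\x\in L_j}}(e+\sigma_j)\Biggr)+\sum_{j\in I_-}L_j\sigma_j-\sum_{i\in I_+}L_i\sigma_i.$$
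For each $x$, pair the indices of the first inner sum with those of the second. By (3.2) this can be done leaving over just one $i_0\in I_+$ at $x=e$ and one member of $I_-$ at $x=\omega$. For each pair $(i,j)$ substitute
$$(e+\sigma_i)-(e+\sigma_j)=\sigma_i(e+\sigma_j)-\sigma_j(e+\sigma_i).$$

Every term is now, up to sign, a sum of disjoint elementary lines. The terms with a plus sign are
$$x\sigma_i(e+\sigma_j)\ \ \text{for the pairs }(i,j)\text{ at }x,\qquad L_j\sigma_j\ \ (j\in I_-),\qquad e+\sigma_{i_0}.$$
Consider their elements with a given $P$-component. The $V$-component has support $\{i\}$ or $\{i,j\}$ in the first case, $\{j\}$ in the second, and $\emptyset$ or $\{i_0\}$ in the third. Each $i\in I_+$ is used at most once at a given $x$, so these terms are pairwise disjoint.

Thus $e-\omega=U-W$ in $\mathbb Z[P']$, where $U$ is a disjoint union of elementary lines and $W$ is a sum of lines.

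Finally let $Q=P'\times\langle v\rangle$ with $v$ of order $p$, and put $\sigma=v+\cdots+v^{p-1}$. Let $\Omega=\{x\in P':x^p=e\}$, which contains $U$. Let $\Omega'$ be the set of elements of order $p^2$ in $Q$; it is partitioned by the lines $x\langle x^p\rangle$. Since $Q=\Omega'+\Omega(e+\sigma)$, we have
$$Q-e+\omega=\Omega'+(\Omega\setminus U)(e+\sigma)+U\sigma+W.$$
The right side is a sum of lines, and we take these as $\mathcal T$. $\square$

## 4. From tilings to covers

Fix $Q$, $\omega$ and $\mathcal T$ as in Lemma 3.2, and write $|Q|=p^{l+1}$. We shall adjoin coordinates from $\mathbb F_p$ one at a time, spending $p-1$ cosets on each. This is exactly the amount by which a new coordinate increases $f$. The new coordinates will let us cover all the lines of $\mathcal T$ at once with only $l(p-1)$ further cosets.

A *configuration* is a system of $n(p-1)$ proper cosets in $Q\times\mathbb F_p^n$ whose uncovered set $\Sigma$ meets $\{e\}\times\mathbb F_p^n$ only in $(e,0)$. The empty system in $Q$ is a configuration with $n=0$. A *form* is an affine function $u:\mathbb F_p^n\to\mathbb F_p$; it is *linear* if $u(0)=0$. We write $x$ for the $Q$-component of a point.

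There are two ways to extend a configuration. In both we adjoin a coordinate $z$, replace the old cosets by their preimages, and add $p-1$ new cosets.

**(A)** Given $K\le Q$ and a homomorphism $\lambda:K\to\mathbb F_p$, add the cosets $\{x\in K,\ z=\lambda(x)+c\}$ for $c\ne0$. On the new uncovered set,
$$x\in K\implies z=\lambda(x).$$

**(B)** Given a form $u$ with $u(0)\ne0$, add the cosets $\{z=cu\}$ for $c\ne0$. Denote the linear form $z$ by $u^*$. On the new uncovered set,
$$u^*\ne0\iff u=0.$$

In both cases the new cosets are proper. When $x=e$ and the old coordinates vanish, they cover all nonzero values of $z$. So the result is again a configuration. The new uncovered set projects into the old one, so relations already established on $\Sigma$ persist. An *extension* means a finite sequence of these operations.

**Lemma 4.1.** *Let $\beta$ be a linear form and $\gamma$ a form with $\gamma(0)\ne0$. After an extension, there are linear forms $\varphi,\psi$ such that, on $\Sigma$,*
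$$(\varphi,\psi)\ne(0,0)\iff\beta\gamma\ne0.$$

*Proof.* For each $c\in\mathbb F_p\setminus\{0\}$, apply (B) twice to obtain
$$D_c=\bigl((\gamma+c\beta)^*+\gamma-c\beta\bigr)^*.$$
Both applications are allowed, because the forms concerned take the value $\gamma(0)$ at $0$.

At a point of $\Sigma$, we have $D_c=0$ if $\gamma+c\beta$ and $\gamma-c\beta$ are both zero or both nonzero. We have $D_c\ne0$ if $\gamma+c\beta\ne0$ and $\gamma-c\beta=0$.

If $\beta\gamma=0$, it follows that all the $D_c$ vanish. Otherwise $\gamma=c_0\beta$ for some $c_0\ne0$. Then $D_{c_0}\ne0$ because $p$ is odd, while $D_c=0$ for $c\ne\pm c_0$. So we may take
$$\varphi=\sum_{c=1}^{(p-1)/2}D_c,\qquad\psi=\sum_{c=1}^{(p-1)/2}D_{-c}.\qquad\square$$

**Lemma 4.2.** *Let $u_1,\dots,u_h$ be forms which do not vanish at $0$. After an extension, there is an $h$-tuple $\tau$ of linear forms such that, on $\Sigma$,*
$$\tau\ne0\iff u_1=\cdots=u_h=0.$$

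*Proof.* For $h=1$ take $u_1^*$. Suppose that $y=(y_1,\dots,y_h)$ serves for $u_1,\dots,u_h$, and let $u=u_{h+1}$. Put $b_0=0$. For $i=1,\dots,h$ in turn, apply Lemma 4.1 to
$$\beta_i=(u+b_{i-1})^*\quad\text{and}\quad\gamma_i=u+y_i,$$
call the resulting linear forms $\varphi_i,\psi_i$, and set $b_i=b_{i-1}+\psi_i$. These steps are allowed because $b_{i-1}$ and $y_i$ are linear. We claim that $\tau=(\varphi_1,\dots,\varphi_h,b_h)$ serves for $u_1,\dots,u_{h+1}$.

Consider a point of $\Sigma$. If $u\ne0$, induction on $i$ gives $\beta_i=\varphi_i=\psi_i=b_i=0$, so $\tau=0$. If $u=0$, then
$$(\varphi_i,\psi_i)\ne(0,0)\iff b_{i-1}=0\ \text{ and }\ y_i\ne0.\tag{4.1}$$
For $y=0$ this gives $\tau=0$. For $y\ne0$, let $i$ be least with $y_i\ne0$. Then $b_{i-1}=0$, so $\varphi_i\ne0$ or $b_i\ne0$. In the second case (4.1) shows that $b_i=b_{i+1}=\cdots=b_h$. In both cases $\tau\ne0$. $\square$

**Proof of Theorem 1.3.** Start from the empty configuration and treat the members of $\mathcal T$ one after another.

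Let $L=gB\in\mathcal T$. As $e\notin L$, the group $\langle g,B\rangle$ has order $p^2$. Hence there is a chain
$$Q=K_0\supset K_1\supset\cdots\supset K_{l-1}=\langle g,B\rangle\supset K_l=B$$
with all indices equal to $p$. Choose homomorphisms $\lambda_i:K_{i-1}\to\mathbb F_p$ with kernel $K_i$, and with $\lambda_l(g)=1$. Applying (A) to them gives coordinates $z_1,\dots,z_l$.

On $\Sigma$, if $x\in K_{i-1}$, then $z_i=\lambda_i(x)$, which vanishes exactly when $x\in K_i$. Going down the chain, we find
$$x\in L\iff(z_1,\dots,z_l)=(0,\dots,0,1).$$
Apply Lemma 4.2 to the $l$ forms $z_l-1$ and $z_i+z_l-1$ $(1\le i<l)$. This gives an $l$-tuple $\tau_L$ of linear forms such that, on $\Sigma$,
$$\tau_L\ne0\iff x\in L.$$

When all the lines have been treated, we have a configuration in a group $G_1=Q\times\mathbb F_p^n$. Put
$$(\rho_1,\dots,\rho_l)=\sum_{L\in\mathcal T}\tau_L.$$
At a point of $\Sigma$ with $x\ne e,\omega$, exactly one summand is nonzero, and hence some $\rho_i$ is nonzero. Therefore $\Sigma\setminus\{(e,0)\}$ is covered by $\{\omega\}\times\mathbb F_p^n$ and the sets
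$$\{\rho_i=c\}\qquad(1\le i\le l,\ c\ne0),$$
each of which is a proper coset or empty. Together with the configuration, these cover all nonidentity elements of $G_1$. The number of proper cosets used is at most
$$n(p-1)+l(p-1)+1=f(|G_1|)-(p-2).$$

Let $G=G_1^r$, and pull these cosets back along the $r$ projections. We obtain at most $f(|G|)-r(p-2)$ proper cosets with union $G\setminus\{e\}$. The class of $G$ is at most $p$ by construction, and at least $p$ by Lemma 2.1. Adjoining $\{e\}$ and $m-1$ copies of $G$ gives the required $m$-cover. $\square$
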